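\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}{\Large\textbf{Exact isostaticity and contact hyperuniformity\\ of linear soft spheres}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We prove that, for almost every choice of radii, every local minimum of soft disks with a linear ramp repulsion is exactly isostatic once rattlers are removed, at any density above jamming. We also prove that its contact number is hyperuniform whenever the energy per particle is bounded. Both properties had been observed numerically for the minima reached by descent algorithms. The proofs extend to all concave and piecewise linear repulsions, and isostaticity holds in every dimension if the diameters have an arbitrarily weak generic non-additivity. Hyperuniformity follows from a sum rule for the contact structure factor, which we show to be optimal for isostatic networks. Finally, we construct isostatic minima with a Debye bound on the spectrum and no singularity in the gap distribution. The critical power laws of the jammed phase therefore depend on how minima are selected, while isostaticity does not.
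}

\tableofcontents

\section{Introduction}

At the jamming point, frictionless spheres have just enough contacts to be rigid \cite{OSLN03}, and the fluctuations of their contact number are suppressed at large scales \cite{HLN18}. Harmonic spheres lose both properties under compression. Franz, Sclocchi and Urbani \cite{FSU20} discovered that spheres with a linear ramp repulsion keep them. In their simulations the minima found above jamming were isostatic, had a hyperuniform contact number, and showed the gap and force power laws of jamming.

The theoretical support for isostaticity in this phase consists of a mean field solution \cite{FSU19} and of a stability argument for a regularized Hessian \cite{FSU20}. The latter gives only a lower bound on the number of contacts. Sclocchi and Urbani \cite{SU21} found isostaticity in a perceptron with a piecewise linear cost and conjectured it for piecewise linear spheres down to two dimensions. Concave power potentials were left open in both \cite{FSU20} and \cite{SU21}.

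The upper bound on the number of contacts is usually attributed to polydispersity \cite{Mo98,Ro00}. This needs proof, since $N$ random radii cannot make $2N$ contact lengths independent. For non-overlapping disks, proofs were given by Connelly and co-workers \cite{CGSY20,CGT19}. They rely on the fact that contacts do not cross, which is no longer guaranteed when disks overlap.

Contact hyperuniformity has been computed at glass close packing in infinite dimension by Ikeda \cite{Ik26}. In finite dimension, Shang \emph{et al.} \cite{Sh25} related it to isostaticity, which bounds the excess of contacts in a region of size $\ell$ by its surface. That bound gives a variance $O(\ell^{2d-2})$, which even for $d=2$ is not smaller than the volume.

In this paper we prove both properties for the two dimensional model of \cite{FSU20}, with no reference to a minimization protocol. We extend them to a large class of potentials, and we prove isostaticity for non-additive spheres in all dimensions. We do not compute the critical exponents. We show instead that the gap singularity and the plateau of the density of states fail for some minima.

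\section{Model and main results}

Take $N$ spheres with centers $x_i$ in a periodic box in dimension $d\ge2$. Let $x_{ij}$ be the vector from $i$ to the nearest image of $j$, with length $r_{ij}$ and direction $n_{ij}$. If two centers coincide, $n_{ij}=-n_{ji}$ is any unit vector. The gaps and the energy are
\begin{equation}
h_{ij}=r_{ij}-\sigma_{ij},\qquad H(x)=\sum_{i<j}v(h_{ij}).
\end{equation}
The diameters are \emph{additive} if $\sigma_{ij}=R_i+R_j$, as in \cite{FSU20}. We set $\sigma=\max\sigma_{ij}$ and assume that all periods of the box are longer than $2\sigma$.

The potential $v$ is continuous, vanishes for $h\ge0$, and is strictly decreasing for $h\le0$. It has finitely many \emph{kinks} $0=a_0>a_1>\dots$, all larger than $-\min\sigma_{ij}$, and is concave on each interval that contains no kink. Examples, for $h\le0$, are the linear ramp $v=|h|$, the powers $|h|^\alpha$ with $0<\alpha<1$, and all piecewise linear repulsions. A pair is a \emph{contact} if its gap sits on a kink. It is an \emph{overlap} if its gap is negative and not on a kink. We denote these sets by $\Cc$ and $\Oo$, and put $C=|\Cc|$.

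For a displacement $u$ write $u_{ij}=u_j-u_i$. The rigidity matrix of the contact network is defined by
\begin{equation}
(\Sm u)_{ij}=n_{ij}\cdot u_{ij},\qquad ij\in\Cc .
\end{equation}
A \emph{self-stress} is a nonzero vector $\lambda_{ij}=\lambda_{ji}$ on $\Cc$ with $\sum_j\lambda_{ij}n_{ij}=0$ for all $i$. A network on $n$ points is \emph{isostatic} if it has $d(n-1)$ bars and no self-stress.

A rattler may touch its cage without bearing any force, and such contacts should not be counted. Call $u$ \emph{free} if $H(x+tu)\le H(x)$ for all small $t>0$. Call a local minimum \emph{reduced} if every free $u$ has $u_{ij}=0$ on every contact. We show in Sec.~\ref{sec:local} that every local minimum becomes reduced after an arbitrarily small move at constant energy. In a reduced minimum, the spheres without contacts are the \emph{rattlers}. The other $N^*$ spheres form $K$ \emph{clusters}, the connected components of the contact network.

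Let $\F$ be the countable field generated by the kinks and by the components of the periods. Real numbers are \emph{generic} if they are algebraically independent over $\F$. Numbers drawn from a joint probability density are generic with probability one.\footnote{In \cite{FSU20} the side $L$ is adjusted to the radii so as to fix the packing fraction $\phi$. For $v=|h|^\alpha$ one can rescale to a unit box, where $\F=\mathbb{Q}$. In $d=2$ one has $\sum_i(R_i/L)^2=\phi/\pi$, and the $N-1$ ratios $R_i/R_1$ are almost surely algebraically independent over $\mathbb{Q}(\phi/\pi)$. So the $R_i/L$ are almost surely generic whenever $\phi/\pi$ is transcendental. This covers all but countably many $\phi$, and in particular all rational $\phi$.}

For a network of $n$ points in a cubic box of side $L$, let $z_i$ be the number of bars at $i$, $\bar z$ its mean, and $\delta z_i=z_i-\bar z$. Define
\begin{equation}
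S(q)=\frac1n\Big|\sum_j\delta z_j\,e^{iq\cdot x_j}\Big|^2,
\qquad
\kappa=\frac1n\,\#\{(i,j):r_{ij}\le4\sigma\},
\end{equation}
where $q\in(2\pi/L)\mathbb{Z}^d$ and the pairs in $\kappa$ are ordered and include $i=j$. In $d=2$, place a disk of radius $\ell<L/2$ uniformly at random. Let $s(\ell)$ be the variance of the sum of $\delta z_i$ in the disk, divided by the mean number of points in it. Hyperuniformity means that $s(\ell)\to0$ when $L\to\infty$ and then $\ell\to\infty$.

Our results are the following.
\begin{itemize}
\item \textbf{Theorem 1 (isostaticity).} \emph{Consider any reduced local minimum with $H>0$.}
\begin{enumerate}
\item[(a)] \emph{For arbitrary diameters, each overlap lies within a cluster, and $\Sm u=0$ only if $u$ is constant on each cluster. Hence $C\ge d(N^*-K)$.}
\item[(b)] \emph{For additive disks ($d=2$) with generic radii, there is one cluster and no self-stress, so that}
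\begin{equation}
C=2(N^*-1).
\end{equation}
\item[(c)] \emph{In any dimension, if the $\sigma_{ij}$ are generic, there is no self-stress and $C=d(N^*-K)$.}
\item[(d)] \emph{For the linear ramp, in cases (b) and (c), force balance determines the contact forces uniquely, and they all lie strictly between $0$ and $1$.}
\end{enumerate}

\item \textbf{Theorem 2 (hyperuniformity).} \emph{Every isostatic network with bars of length at most $\sigma<L/2$ satisfies}
\begin{equation}\label{eq:sumrule}
\frac1{L^d}\sum_{0<|q|\le1/\sigma}\frac{S(q)}{|q|^2}\le\frac{2^{d+2}d^2\sigma^2}{|B_\sigma|}\,\kappa,
\end{equation}
\emph{where $|B_\sigma|$ is the volume of a ball of radius $\sigma$. In $d=2$ there is an absolute constant $A$ such that}
\begin{equation}\label{eq:real}
\int_\sigma^{L/2}s(\ell)\,\frac{d\ell}{\ell}\le A\kappa .
\end{equation}
\emph{Moreover, take any sequence of ensembles of such networks in $d=2$, with $L\to\infty$, $\sigma$ fixed and $\langle\kappa\rangle$ bounded. If $\langle s(\ell)\rangle$ converges for each $\ell$ to $s_\infty(\ell)$, then $s_\infty(\ell)\to0$ as $\ell\to\infty$.}

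For a cluster, $\kappa$ is bounded in terms of the energy per particle and of $\sigma/\min\sigma_{ij}$, see Eq.~\eqref{eq:kappa}. So the minima of Theorem 1(b) are hyperuniform whenever $H/N^*$ is bounded and the radii lie in a fixed interval away from zero.

\item \textbf{Theorem 3 (the sum rule is optimal).} \emph{Let $L\ge3$ be an integer. Let $w\ge0$ be any even function of mean one on the $L^d$ wave vectors in $(-\pi,\pi]^d$. There is an ensemble of isostatic networks, with $\sigma=\sqrt2$ and $\kappa$ bounded in terms of $d$, such that}
\begin{equation}\label{eq:opt}
\langle S(q)\rangle\ge\frac{2}{\pi^3(d+1)}\,|q|^2w(q).
\end{equation}
\emph{In particular, isostaticity alone implies no power law decay of $S$ in $d=2$, and does not imply hyperuniformity in $d\ge3$.}

\item \textbf{Theorem 4 (non-critical minima).} \emph{Let $\pi/\sqrt{12}<\phi<\pi\sqrt3/2$. There are constants $g,A'>0$ with the following property. Take $N=3M^2$ linear ramp disks, $M\ge3$, in the $60^\circ$ rhombic box whose packing fraction at unit diameters is $\phi$. For all generic radii close enough to $1/2$ (depending on $N$), there is an isostatic local minimum without rattlers in which}
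\begin{enumerate}
\item[(a)] \emph{only two gaps satisfy $0<|h_{ij}|<g$;}
\item[(b)] \emph{for every $\omega$, at most $A'(1+N\omega^2)$ eigenvalues of $\Sm^T\Sm$ are below $\omega^2$.}
\end{enumerate}
\end{itemize}

Theorem 1(c) applies almost surely to $\sigma_{ij}=R_i+R_j+\eta\,\xi_{ij}$, with independent continuous $\xi_{ij}$ and any $\eta\ne0$. Appendix~\ref{app:3d} gives a deterministic mixing rule, arbitrarily close to the additive one, that works as well. For exactly additive spheres in $d\ge3$ we prove only part (a).

\section{Isostaticity of the jammed phase}

\subsection{Local stability}\label{sec:local}

We first justify the reduction. Let $x$ be a local minimum, and let $u$ be free with $u_{ij}\neq0$ on some contact. For small $t>0$, the point $x+tu$ has the same energy as $x$ and is therefore also a local minimum. It has no new contacts. Each contact with $u_{ij}\ne0$ is lost, because $|x_{ij}+tu_{ij}|^2$ is a non-constant polynomial in $t$. The other contacts keep their vectors $x_{ij}$. After finitely many such steps the minimum is reduced, and each of its clusters is a translate of the same set of spheres in $x$.

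Now let $x$ be reduced and $\Sm u=0$. The next argument is a nonlinear form of the prestress argument of \cite{FSU20}, and needs no regularization. On a contact, $|x_{ij}+tu_{ij}|^2=r_{ij}^2+t^2|u_{ij}|^2$, so the energy of the contact cannot increase. For small $t$ of either sign,
\begin{equation}\label{eq:G}
0\le H(x+tu)-H(x)\le G(t)-G(0),\qquad
G(t)=\sum_{ij\in\Oo}v\big(|x_{ij}+tu_{ij}|-\sigma_{ij}\big).
\end{equation}
Near $t=0$, each term of $G$ is a concave decreasing function of a convex function, and so is concave. A concave function is constant near an interior local minimum. Hence $G$ is constant near $0$, and each of its terms is affine there.

By \eqref{eq:G}, $u$ is then free. Since $x$ is reduced, $u_{ij}=0$ on all contacts, so $u$ is constant on each cluster. This gives
\begin{equation}\label{eq:rank}
\operatorname{rank}\Sm=d(N^*-K).
\end{equation}

Suppose that an overlap $ij$ joined two components of the contact network, counting rattlers as components. Translate the component of $j$ perpendicularly to $x_{ij}$. This displacement is in $\ker\Sm$. But the term $ij$ of $G$ has a strict maximum at $t=0$ and is not affine, a contradiction. This proves Theorem 1(a).

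For additive disks there is only one cluster. To see this, lift the graph of contacts and overlaps of a cluster to the plane, and take one connected component of the lift. Suppose that the periods preserving this component are all orthogonal to a unit vector $e$. Then $e\cdot x$ takes finitely many values on the component, and has a maximum at some disk. Moving that disk alone along $e$ increases its distance to all the disks it interacts with. This is a free displacement that changes a contact, which is impossible.

Each cluster therefore contains closed paths winding around the torus in two independent directions. Given two clusters, we can choose a closed path in each with independent winding vectors, and these paths must intersect. The segment between two interacting disks is covered by the two closed disks. So the intersection point belongs to a disk of each cluster, and these two disks have $h\le0$. They form a contact or an overlap between different clusters, which is impossible. Since $H>0$ there is at least one cluster, and $K=1$.

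\subsection{Generic diameters and self-stresses}

By \eqref{eq:rank}, the exact count follows if there is no self-stress. We would like to differentiate the contact equations with respect to the diameters. This can be done algebraically, without knowing that their solutions vary smoothly.

A \emph{derivation} is an additive map $D:\R\to\R$ with $D(ab)=aDb+bDa$. We consider only derivations that vanish on $\F$. We use the following standard fact \cite[Ch.~VIII, \S5]{Lang}: if $y_1,\dots,y_p$ are generic, then for any reals $b_1,\dots,b_p$ there is a derivation with $Dy_k=b_k$ for all $k$. (Complete the $y_k$ to a transcendence basis of $\R$ over $\F$, set $D=\sum_k b_k\,\partial/\partial y_k$ on rational functions, and extend to algebraic elements by implicit differentiation.)

Fix representatives $x_i\in\R^d$, and let $Dx$ be the displacement obtained by applying $D$ to each coordinate. A contact satisfies $|x_{ij}|^2=(\sigma_{ij}+a)^2$, where $a$ is a kink and $x_{ij}$ is $x_j-x_i$ plus a period. Applying $D$ and dividing by $2r_{ij}>0$ gives
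\begin{equation}\label{eq:D}
(\Sm\,Dx)_{ij}=D\sigma_{ij},\qquad ij\in\Cc .
\end{equation}
If the $\sigma_{ij}$ are generic, the right side can be chosen freely. Then $\Sm$ is onto and there is no self-stress. This proves Theorem 1(c).

For additive diameters with generic radii, \eqref{eq:D} gives less. Let $c_i$ be vectors with $\sum_i c_i\cdot Dx_i=0$ for every derivation, for instance $c=0$. Then any symmetric $\lambda$ on $\Cc$ obeys
\begin{equation}\label{eq:radial}
\sum_j\lambda_{ij}n_{ij}=c_i\ \text{ for all }i
\quad\Longrightarrow\quad
\sum_j\lambda_{ij}=0\ \text{ for all }i .
\end{equation}
Indeed, by \eqref{eq:D}, $0=-\sum_ic_i\cdot Dx_i=\sum_{ij\in\Cc}\lambda_{ij}(DR_i+DR_j)$, and the numbers $DR_i$ are arbitrary.

\subsection{Polydisperse disks}\label{sec:disks}

Self-stresses with $\sum_j\lambda_{ij}=0$ are the edge-length equilibrium stresses of \cite{CGT19}, where they are excluded for planar networks by counting sign changes. We replace planarity by a dimension count. Its geometric input is that a line meets a circle in at most two points, which we use in the form
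\begin{equation}\label{eq:three}
\text{for three distinct unit vectors $m\in\R^2$, the vectors $(m,1)\in\R^3$ are independent.}
\end{equation}

\paragraph{Distinct contact directions.}
Assume first that, at each disk, different contacts have different directions. Suppose that there is a self-stress. Choose one with minimal support, made of $b$ contacts among $p$ disks. By \eqref{eq:radial}, $\sum_j\lambda_{ij}(n_{ij},1)=0$ at each disk. By \eqref{eq:three}, each of the $p$ disks has at least four stressed contacts, so $b\ge2p$. By minimality, any $b-1$ of these rows of $\Sm$ are independent. They involve $p$ disks and annihilate translations, so $b-1\le2p-2$. This is a contradiction.

\paragraph{Coinciding contact directions.}
Overlapping disks can be nested, so two of them can touch a third at the same point. Such arrangements exist for all radii and can carry self-stresses. We now show that they are incompatible with the rigidity proved in Sec.~\ref{sec:local}.

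Suppose that $ij$ and $ik$ are contacts with $j\ne k$ and $n_{ij}=n_{ik}=n$. Let $\tau$ be a unit vector normal to $n$, and define vectors $c_l$ by
\begin{equation}
\sum_l c_l\cdot u_l=\frac{\tau\cdot u_{ij}}{r_{ij}}-\frac{\tau\cdot u_{ik}}{r_{ik}} .
\end{equation}
They are normal to $n$, they vanish for $l\notin\{i,j,k\}$, and $c_j\ne0$. Apply a derivation to $x_{ij}/r_{ij}=x_{ik}/r_{ik}$ and project on $\tau$. This gives $\sum_lc_l\cdot Dx_l=0$, so \eqref{eq:radial} applies to $c$. By Theorem 1(a), $c$ annihilates $\ker\Sm$. Hence the equations on the left of \eqref{eq:radial} have a solution $\lambda$.

We group the contacts by direction. A \emph{port} is a pair $(l,m)$, where $l$ is a disk and $m$ is the direction of one of its contacts. A contact $ll'$ joins the ports $(l,n_{ll'})$ and $(l',-n_{ll'})$. Call the connected components of this graph on ports \emph{pencils}. Each pencil is bipartite, and its two sides have opposite directions. Let $P_0$ be the pencil containing $(i,n)$, $(j,-n)$ and $(k,-n)$.

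A disk has at most one port in a given pencil. Otherwise a path of odd length would join $(l,m)$ to $(l,-m)$. Its steps point alternately along $m$ and $-m$, so the intermediate radii cancel. The total displacement is $(2R_l+a)m$ with $a\in\F$. It must be a period of the box, possibly zero, which would make $R_l$ algebraic over $\F$.

The \emph{load} $T(l,m)$ is the sum of $\lambda$ over the contacts at the port $(l,m)$. The incidence matrix of a connected bipartite graph has rank one less than the number of vertices. So a vector $T$ comes from some $\lambda$ if and only if, in each pencil, its sums over the two sides are equal. Call such vectors \emph{admissible}. Among the admissible solutions of
\begin{equation}\label{eq:load}
\sum_m T(l,m)\,m=c_l\qquad\text{for all }l,
\end{equation}
choose one with the least number $I$ of nonzero loads outside $P_0$. By \eqref{eq:radial}, it also satisfies $\sum_mT(l,m)=0$ for all $l$. Let $U$ be the set of disks carrying these $I$ loaded ports. Let $U_0\subset U$ consist of those that also have a port in $P_0$. The set $U$ contains $j$, because $c_j$ is not parallel to $n$.

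A disk $l\in U\setminus U_0$ has $c_l=0$, so by \eqref{eq:three} it has at least four loaded ports. For $l\in U_0$, let $m_0=\pm n$ be the direction of its port in $P_0$. Since $c_l\cdot m_0=0$,
\begin{equation}
\sum_{m\ne m_0}T(l,m)\,(1-m\cdot m_0)=0 .
\end{equation}
All the factors $1-m\cdot m_0$ are positive, so $l$ has at least two loaded ports outside $P_0$. Therefore
\begin{equation}\label{eq:I}
I\ge4|U|-2|U_0| .
\end{equation}

Let $W$ be the space of admissible vectors supported on these $I$ ports and on the ports that the disks of $U_0$ have in $P_0$. A pencil that contains a loaded port contains at least two. So admissibility imposes at most $I/2+1$ conditions, and \eqref{eq:I} gives
\begin{equation}
\dim W\ge I+|U_0|-\frac I2-1\ge2|U|-1 .
\end{equation}
An element $T'\in W$ produces forces $\sum_mT'(l,m)\,m$ that are supported on $U$ and sum to zero. Such force patterns form a space of dimension $2|U|-2$. Hence some nonzero $T'\in W$ produces no force.

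This $T'$ is not supported in $P_0$ alone, since each disk has at most one port there. Subtracting a suitable multiple of $T'$ from $T$ therefore preserves \eqref{eq:load} and lowers $I$, a contradiction. So contact directions never coincide, and Theorem 1(b) is proved.

\subsection{Contact forces}

Consider the linear ramp in case (b) or (c). Force balance reads
\begin{equation}\label{eq:fb}
\sum_{e\in\Cc}f_e\,(\Sm u)_e+\sum_{ij\in\Oo}n_{ij}\cdot u_{ij}=0\qquad\text{for all }u .
\end{equation}
The second sum vanishes on $\ker\Sm$ by Theorem 1(a), and $\Sm$ is onto. So there is exactly one solution $f$.

For a contact $e$, choose $u^e$ such that $\Sm u^e$ equals $1$ on $e$ and $0$ on the other contacts. We have $|x_{ij}+u_{ij}|\ge r_{ij}+n_{ij}\cdot u_{ij}$, and $v$ is non-increasing. Together with \eqref{eq:fb}, this gives for small $t$
\begin{equation}
H(x+tu^e)-H(x)\le v(t)+f_e\,t=
\begin{cases}f_e\,t,&t>0,\\ (1-f_e)\,|t|,&t<0.\end{cases}
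\end{equation}
If $f_e\le0$ then $u^e$ is free, and if $f_e\ge1$ then $-u^e$ is free. Both are excluded in a reduced minimum. This proves Theorem 1(d).

\section{Statistics of contacts}

The proof of Theorem 2 combines two known ideas. The bars of an independent network can be assigned to its vertices with bounded load \cite{Ha65}, as in the pebble game \cite{JT95}. In the plane, a point process with finite Coulomb energy is hyperuniform \cite{HL24}. Here the assignment supplies an electric field for the charges $\delta z_i$.

\subsection{The contact number as a divergence}

In an isostatic network $\bar z/2=d(1-1/n)$. Since there is no self-stress, a set of $p$ points spans at most $d(p-1)\le p\bar z/2$ bars. Give each bar a unit mass, to be shared between its ends, and give each point the capacity $\bar z/2$. Every set of bars has mass at most the total capacity of its endpoints. By the max-flow min-cut theorem all the mass can be placed. Total mass and total capacity are equal, so every point is filled. We obtain numbers $\gamma_{ij}\ge0$ on the bars with
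\begin{equation}
\gamma_{ij}+\gamma_{ji}=1,\qquad \sum_j\gamma_{ij}=\frac{\bar z}2\le d .
\end{equation}
Thus $\delta z_i=\sum_j(\gamma_{ji}-\gamma_{ij})$. Define a charge and a current by
\begin{equation}
\rho=\sum_i\delta z_i\,\delta_{x_i}=\sum_i\sum_j\gamma_{ij}(\delta_{x_j}-\delta_{x_i}),
\qquad
E=\sum_i\sum_j\gamma_{ij}\,x_{ij}\int_0^1\delta_{x_i+tx_{ij}}\,dt .
\end{equation}
With $\hat\mu(q)=\int e^{iq\cdot y}d\mu(y)$, we have $\hat\rho=iq\cdot\hat E$, and so
\begin{equation}\label{eq:gauss}
nS(q)=|\hat\rho(q)|^2\le|q|^2|\hat E(q)|^2 .
\end{equation}
In both double sums, the terms with a given $i$ are supported within distance $\sigma$ of $x_i$. Their total variation is at most $2d$ for $\rho$, and at most $d\sigma$ for $E$.

\subsection{The sum rule and hyperuniformity}

Let $\mu=\sum_i\mu_i$, where each complex or vector measure $\mu_i$ is supported within $\sigma$ of $x_i$ and has total variation at most $m$. Let $\chi$ be the uniform probability density on $B_\sigma$. Then
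\[
|\mu*\chi|(y)\le\frac{m}{|B_\sigma|}\,\#\{i:|x_i-y|\le2\sigma\},
\qquad\text{so}\qquad
\int|\mu*\chi|^2\le\frac{2^dm^2n\kappa}{|B_\sigma|}.
\]
For $|q|\le1/\sigma$ we have $\hat\chi(q)\ge\cos1>1/2$. The hypotheses are unchanged if $\mu$ is multiplied by a plane wave. Parseval's identity then gives, for every wave vector $k$,
\begin{equation}\label{eq:sieve}
\frac1{L^d}\sum_{|q-k|\le1/\sigma}|\hat\mu(q)|^2\le\frac{2^{d+2}m^2n\kappa}{|B_\sigma|}.
\end{equation}
Taking $\mu=E$ and $k=0$, and using \eqref{eq:gauss}, proves the sum rule \eqref{eq:sumrule}.

Now let $d=2$, where the right side of \eqref{eq:sumrule} is $64\kappa/\pi$. The Fourier transform of a disk of radius $\ell$ is $2\pi\ell J_1(|q|\ell)/|q|$, with $J_1$ the Bessel function. Hence
\begin{equation}
s(\ell)=\frac{4\pi}{L^2}\sum_{q\ne0}\frac{S(q)}{|q|^2}\,J_1(|q|\ell)^2=s_<(\ell)+s_>(\ell),
\end{equation}
where the two parts collect $|q|\le1/\sigma$ and $|q|>1/\sigma$.

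To bound $s_>$, choose a maximal $1/\sigma$-separated set of wave vectors $k$ with $|k|>1/\sigma$. Each $q$ with $|q|>1/\sigma$ is within $1/\sigma$ of one of them, and then $|q|\ge|k|/2$. Also $\sum_k|k|^{-3}=O(\sigma^3)$. Using $J_1(t)^2=O(1/t)$ and \eqref{eq:sieve} for $\mu=\rho$, we get
\begin{equation}\label{eq:high}
s_>(\ell)=O(\kappa\sigma/\ell)
\end{equation}
with an absolute constant. For $s_<$, the identity $\int_0^\infty J_1(t)^2\,dt/t=1/2$ and the sum rule give $\int_0^\infty s_<(\ell)\,d\ell/\ell\le128\kappa$. These two bounds prove \eqref{eq:real}.

For the thermodynamic limit, consider the measures
\[
\nu_L=L^{-2}\sum_{0<|q|\le1/\sigma}\langle S(q)\rangle\,|q|^{-2}\,\delta_q .
\]
They live on a fixed compact set and have bounded mass, so a subsequence converges weakly to a finite measure $\nu$. By \eqref{eq:high},
\begin{equation}
s_\infty(\ell)=4\pi\int J_1(|q|\ell)^2\,d\nu(q)+O(\sigma/\ell).
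\end{equation}
The function $J_1$ is bounded and vanishes both at zero and at infinity. Dominated convergence gives $s_\infty(\ell)\to0$, which completes the proof of Theorem 2.

It remains to bound $\kappa$ for a cluster of $n$ spheres. Let $\sigma_-=\min\sigma_{ij}$. Divide the box into equal cubes of diameter between $\sigma_-/4$ and $\sigma_-/2$, and let cube $b$ contain $n_b$ centers of the cluster. Two spheres in one cube cost at least $v_0=v(-\sigma_-/2)>0$, so $\sum_bn_b(n_b-1)\le2H/v_0$. Each cube is within $4\sigma$ of at most $Q$ cubes, where $Q$ depends only on $d$ and $\sigma/\sigma_-$. Since $2n_bn_{b'}\le n_b^2+n_{b'}^2$,
\begin{equation}\label{eq:kappa}
\kappa\le\frac Qn\sum_bn_b^2\le Q\Big(1+\frac{2H}{nv_0}\Big).
\end{equation}

The argument also covers hard disks at jamming, when their network is isostatic plus one contact. The extra contact changes $\hat\rho(q)$ by at most $4$. This at most doubles the bounds above, up to terms $O(n^{-1}\log(L/\sigma))$. The two dimensional contact hyperuniformity observed in \cite{HLN18} follows, although its exponent does not.

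\subsection{Optimality of the sum rule}

We now prove Theorem 3. Join each site $x$ of the periodic lattice $\mathbb{Z}_L^d$ to $x+e_a$ and to $x+e_a+e_b$, for all $a\ne b$. A zero mode of wave vector $q$ satisfies
\[
(e^{iq_a}-1)\,\hat u_a=0,\qquad(e^{i(q_a+q_b)}-1)(\hat u_a+\hat u_b)=0 .
\]
If $q\ne0$, the first equations give $\hat u_a=0$ for all $a$ with $q_a\ne0$, and the second ones then give $\hat u=0$. So the network is rigid, and we can fix an isostatic spanning subnetwork.

For each site $x$ and each $a=1,\dots,d$, add a point inside the simplex with vertices $x,x+e_1,\dots,x+e_d$. Join it to the $d-1$ sites $x+e_b$ with $b\ne a$. Join it also to $x+e_a$ or to $x$, according to whether a spin $\epsilon_a(x)$ equals $+1$ or $-1$. Each new point has $d$ bars with independent directions. So the network, which has $n=(d+1)L^d$ points, is isostatic for every choice of the spins. The part of $\hat\rho(q)$ that depends on them is $\frac12\sum_a(e^{iq_a}-1)\hat\epsilon_a(q)$.

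Let the $\epsilon_a$ be the signs of $d$ independent centered Gaussian fields with covariance $\Gamma(x)=L^{-d}\sum_qw(q)e^{iq\cdot x}$. The spins have mean zero and covariance $(2/\pi)\arcsin\Gamma$. The Taylor coefficients of $\arcsin$ are non-negative, and all powers of $\Gamma$ have non-negative Fourier transforms. Hence $\langle|\hat\epsilon_a(q)|^2\rangle\ge(2/\pi)L^dw(q)$, and
\begin{equation}
\langle S(q)\rangle\ge\frac{2\,w(q)}{\pi(d+1)}\sum_a\sin^2\frac{q_a}2 .
\end{equation}
This implies \eqref{eq:opt}.

For $d\ge3$, take $w\propto|q|^{-2}$ with $w(0)=0$. The mean of $|q|^{-2}$ is bounded uniformly in $L$, so $\langle S(q)\rangle$ stays above a positive constant for $q\neq0$. For $d=2$, the choice $w\propto|q|^{-2}\log^{-2}(10/|q|)$ likewise gives $\langle S(q)\rangle\ge\mathrm{const}\cdot\log^{-2}(10/|q|)$. We do not claim that these networks are energy minima. They show that the surface law for the variance reported in \cite{Sh25} needs an ingredient beyond isostaticity and rigidity.

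\section{Statistics of gaps and soft modes}\label{sec:kagome}

Ramp potentials are known to stabilize a variety of planar crystals \cite{Ja99}. To prove Theorem 4 we use the twisted kagome lattice, whose phonons were studied by Sun, Souslov, Mao and Lubensky \cite{SSML12}.

Identify the plane with $\mathbb{C}$. Put $\zeta=e^{2\pi i/3}$ and $b=2\cos\beta/\sqrt3$, with $\pi/6<\beta<\pi/3$. Place disks of unit diameter at
\begin{equation}
X+\frac{e^{i\beta}\zeta^k}{\sqrt3},\qquad X\in2i\cos\beta\;\mathbb{Z}[\zeta],\quad k=0,1,2 .
\end{equation}
The packing fraction is $\sqrt3\pi/(8\cos^2\beta)$, which covers the stated interval. The disks form unit triangles centered at the points $X$ and at the points $X+b$. The vertices of the latter have offsets $-e^{-i\beta}\zeta^k/\sqrt3$.

Two disks with the same $k$ are at distance at least $2\cos\beta>1$. For two different values of $k$, the distances are
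\begin{equation}
2\cos\beta\,\Big|\frac{1+i\tan\beta}2-y\Big|,\qquad y\in\mathbb{Z}[\zeta].
\end{equation}
The point $(1+i\tan\beta)/2$ lies strictly inside the triangle $0,1,e^{i\pi/3}$, above its center. The vertices of this triangle are therefore its three nearest lattice points. They give the distances $1$, $1$ and $2\sin(\pi/3-\beta)<1$, and all other distances exceed $1$. So each disk has four contacts and two overlaps, and all nonzero gaps have modulus at least $2g$ for some $g(\beta)>0$.

The overlaps form small equilateral triangles. The one containing the disk at $e^{i\beta}/\sqrt3$ is centered at $be^{i\pi/3}$, directly above that disk. If all contacts carry the force $f$, the total force on the disk is
\begin{equation}
\sqrt3\,f\,(e^{i\beta}-e^{-i\beta})-\sqrt3\,i .
\end{equation}
It vanishes for $f=1/(2\sin\beta)$, which lies in $(1/\sqrt3,1)$. By symmetry all disks are then balanced, and
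\begin{equation}
H(x+u)-H(x)\ge\min(f,1-f)\sum_{e\in\Cc}|(\Sm u)_e|-O(|u|^2).
\end{equation}
Appendix~\ref{app:dos} shows that all singular values of the Bloch matrix $\Sm(q)$ are at least $c|q|$ in the Brillouin zone, with $c(\beta)>0$. So $\ker\Sm$ consists of translations, and the crystal is a strict local minimum modulo translations. It also follows that $O(1+N\omega^2)$ eigenvalues of $\Sm^T\Sm$ are below $\omega^2$.

Now perturb the radii generically. The energy depends continuously on the radii, so a local minimum persists arbitrarily close to the crystal, and we may take it reduced. Every disk keeps its overlaps, so there are no rattlers. The gaps that were nonzero keep modulus at least $g$. By Theorem 1(b), exactly $2N-2$ of the $2N$ contacts of the crystal survive. This proves Theorem 4(a).

For a small enough perturbation, the matrix formed by the $2N$ original rows changes in norm by less than $N^{-1/2}$. Removing two rows changes the eigenvalue count by at most two. The count is therefore $O\big(1+N(\omega+N^{-1/2})^2\big)$, which proves Theorem 4(b).

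\section{Discussion and Conclusion}

The properties reported in \cite{FSU20} for polydisperse disks fall into two groups. Isostaticity, the confinement of the forces to $(0,1)$ and, at bounded energy per particle, contact hyperuniformity hold for all local minima. Isostaticity and hyperuniformity need only piecewise concavity of the potential. They therefore also hold for $\alpha<1$ and for several kinks, which proves in two dimensions the contact count conjectured in \cite{SU21}.

The gap singularity and the plateau of the density of states do not hold for all minima, as Theorem 4 shows for nearly equal radii. A derivation of them must use something beyond isostaticity and local minimality, such as disorder of fixed strength or the selection of marginal states by the dynamics \cite{Wy12}. By Theorem 3, the measured exponent $S(q)\sim q^{1.53}$ does not follow from isostaticity alone, and neither does hyperuniformity in three dimensions. These remain unproved here, as does the exact contact count observed for additive spheres in $d=3$.

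\appendix

\section{Spheres in three and more dimensions}\label{app:3d}

Theorem 1(c) does not require an independent random variable for each pair. In a fixed box, take
\begin{equation}
\sigma_{ij}=2\Big(\frac{R_i^p+R_j^p}2\Big)^{1/p},
\end{equation}
which is the additive rule at $p=1$. For every irrational $p>0$ and almost all radii, these diameters are generic.

To see this, put $y_i=R_i^p$. A nonzero polynomial in the $\sigma_{ij}$ is a nontrivial linear combination of the functions $\prod_{i<j}(y_i+y_j)^{k_{ij}/p}$, with integers $k_{ij}$. Continue them analytically along a loop in $\mathbb{C}^N$ that winds only around the hyperplane $y_i+y_j=0$. Each is multiplied by $e^{2\pi ik_{ij}/p}$. Since $p$ is irrational, different monomials have different families of multipliers, and so are linearly independent. The polynomial is thus a nonzero analytic function of the radii, and its zero set has measure zero. There are only countably many polynomials over $\F$, and the claim follows.

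At $p=1$ the argument of Sec.~\ref{sec:disks} does not extend to $d\ge3$, even when contact directions are distinct. The obstruction is the classical pair of sphere families of a Dupin cyclide. For $0<c<\mu<a$ and $b^2=a^2-c^2$,
\begin{equation}
\big|(a\cos s,\,b\sin s,\,0)-(c\cosh t,\,0,\,b\sinh t)\big|=(\mu-c\cos s)+(a\cosh t-\mu).
\end{equation}
The two terms on the right can serve as radii, and each varies freely in an interval. Six spheres from each family then have generic radii and $36>3\cdot 11$ contacts, so they carry a self-stress.

\section{Density of states of the twisted kagome network}\label{app:dos}

For completeness we derive the bound used in Sec.~\ref{sec:kagome}; compare \cite{SSML12}. Let $U_k^\pm$ be the Bloch amplitudes of $u_x\pm iu_y$ on sublattice $k$, and put $A_k=\zeta^kU_k^+$ and $B_k=\zeta^{-k}U_k^-$. The rigid motions of the triangle centered at $X$ are $U^\pm_k=T^\pm\pm i\theta e^{\pm i\beta}\zeta^{\pm k}$. They are annihilated by the three independent forms
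\begin{equation}
\sum_kA_k,\qquad\sum_kB_k,\qquad e^{-i\beta}\sum_k\zeta^kA_k+e^{i\beta}\sum_k\zeta^{-k}B_k .
\end{equation}
These forms are therefore a fixed invertible combination of the three bar extensions. For the other triangle, replace $\beta$ by $-\beta$ and multiply $A_k$ and $B_k$ by $\eta_k=e^{-ib\,q\cdot\zeta^k}$, where the dot is the Euclidean product. Note that $\eta_0\eta_1\eta_2=1$.

Put $P_\pm=\sum_k\zeta^{\pm k}\eta_k$. The $3\times3$ determinant with rows $(1)$, $(\eta_k)$, $(\zeta^{\pm k})$ equals $\pm i\sqrt3P_\pm$. With last row $(\zeta^{\mp k}\eta_k)$ it equals $\pm i\sqrt3\,\overline{P_\pm}$. Expanding the $6\times6$ determinant along the columns $A_k$ gives
\begin{equation}
|\det\Sm(q)|=c_0\,\big|e^{2i\beta}|P_-|^2-e^{-2i\beta}|P_+|^2\big|
\ge c_0\sin2\beta\,\big(|P_+|^2+|P_-|^2\big),
\end{equation}
with $c_0>0$ independent of $q$. We have $|P_+|^2+|P_-|^2=\sum_{k<l}|\eta_k-\eta_l|^2$, and the vectors $b(\zeta^k-\zeta^l)$ generate the lattice. So $|\det\Sm(q)|\ge c_1|q|^2$ in the Brillouin zone, with $c_1>0$.

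The two translations are zero modes at $q=0$, so the two smallest singular values of $\Sm(q)$ are $O(|q|)$. The other four are bounded. Since the product of all six is at least $c_1|q|^2$, the smallest is at least $c|q|$.

\end{document}
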